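\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Partners of the $\Theta^+$ to All Orders in $1/N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A strangeness $+1$ resonance in large $N_c$ QCD belongs to a multiplet
whose masses and widths agree up to $O(1/N_c)$.  We determine the spin
and isospin dependence of the complex pole positions and of the kaon
couplings across this multiplet to all orders in $1/N_c$, for any spin
and for widths of $O(N_c^0)$.  The resulting pole relations are the
complete set implied by large $N_c$ counting and unitarity.  They
include a relation among pentaquark poles with an error of
$O(1/N_c^4)$.  For the couplings, previously related at leading order,
we find relations with errors of $O(1/N_c^2)$ and $O(1/N_c^3)$.  Near
threshold the known mass sum rule acquires a calculable correction of
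$O(N_c^{-3/2})$.
\end{abstract}

\maketitle

The evidence reported in 2003 for a narrow strangeness $+1$ baryon
$\Theta^+$ at 1540~MeV did not survive most later
searches~\cite{Hicks}.  Whether $KN$ scattering contains a resonance,
narrow or broad, nevertheless remains of experimental interest, and a
direct formation experiment with a $K_L$ beam has been
proposed~\cite{KLF}.  We use the name $\Theta^+$ for any such isoscalar
state, and denote its spin and parity by $J_0^P$.

Cohen and Lebed~\cite{CL} showed that at large $N_c$ this state must
have partners.  Meson-baryon partial waves are linear combinations of
reduced amplitudes labeled by a grand spin $K$~\cite{MM}.  A pole with
$K=J_0$ therefore appears for every isospin $I$ and spin $J$ that form a
triangle with $K$, at the same mass and width up to $O(1/N_c)$.  They
also cautioned that a nearby threshold upsets the prediction for the
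widths.

Several corrections to this picture are known.  The $O(1/N_c)$ mass
splittings follow the hyperfine formula of Refs.~\cite{CK,DJM}.  It was
applied to the $\Theta^+$ in the Skyrme model~\cite{IKOR}, and obtained
for general $K$ in a mean-field theory that neglects the
widths~\cite{DPV}.  The most accurate results we know are those of
Jenkins and Manohar~\cite{JM}.  From a quark-operator Hamiltonian for the
$K=1/2$ pentaquarks they obtained mass relations with errors of
$O(1/N_c^2)$ and $O(1/N_c^3)$, and remarked that the widths should follow
the same pattern.  Pirjol and Schat~\cite{PS} treated $K=3/2$ at leading
order.  Both papers give ratios of kaon couplings with $O(1/N_c)$ errors.
Mass operators for particular nonexotic quark-model multiplets have been
taken to higher order~\cite{exc}, and scattering amplitudes at real
energy have been related at next-to-leading order~\cite{CDLN}.

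In this Letter we solve the problem for the poles themselves, at every
order and for every $K$, without a quark configuration or a Hamiltonian
for the resonance.  We show that the answer cannot be sharpened without
further input, and we carry it into the threshold region.

Two assumptions are needed.  Both are made at leading order in
Ref.~\cite{CL}, and as usual neither is a mathematical theorem of QCD.  We
take $N_c\to\infty$ at fixed spin, isospin, and pion mass, and impose
isospin symmetry but not SU(3).  The ground-state baryons have
spin~$=$~isospin~$R$ and masses $M_R=M(R(R+1))$, where~\cite{DJM,ops}
\begin{equation}\label{band}
M(y)\sim N_c\sum_{k\ge0}m_k\,(y/N_c^2)^k .
\end{equation}
Here and below, coefficients such as $m_k$ are $O(N_c^0)$ and are
themselves series in $1/N_c$, and all series are asymptotic.  For kaon
scattering from these baryons at total energy $E$, write
$S=1+2i\Phi^{1/2}F\Phi^{1/2}$.  The diagonal matrix $\Phi$ has entries
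$k_R^{2L+1}$, where $k_R$ is the momentum and $L$ the orbital angular
momentum.  Let $y=I(I+1)$ and $\omega=E-M(y)$.

(i) $F$ obeys the standard operator expansion~\cite{ops}.  At fixed
$x=E-M_R$, with $R$ the incoming baryon, it is a sum of monomials in
$R^i/N_c$, $I_B^a/N_c$, and $G^{ia}/N_c$, the spin, isospin, and
spin-isospin generators of the baryon.  The coefficients are $O(N_c^0)$
matrices acting on the kaon, and between given partial waves finitely
many terms occur at each order.  The expansion continues to complex $x$,
uniformly away from the singularities of the leading amplitude.

(ii) The leading $I=0$, $J_0^P$ amplitude has a simple pole at
$\omega_0$, with no accidental degeneracy.  That is, in a small fixed disc
about $\omega_0$, each of the finitely many $(I,J)$ amplitudes under study
has at large $N_c$ no singularity other than at most one simple pole with
a factorized residue.

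Set $K=J_0$ and $[X]=2X+1$, and define
\begin{align}
u&=J(J+1)-I(I+1)-K(K+1),\nonumber\\
v&=R(R+1)-I(I+1)-\tfrac34 .
\end{align}
Let $Q_\ell$ be the polynomials $u^\ell+\cdots$ that are orthogonal, at
fixed $I$, under the sum over $J$ with weight $[J]$.  These are the
multipole functions of atomic hyperfine structure~\cite{Schwartz}:
$Q_0=1$, $Q_1=u$, $Q_2=u^2+u-\frac43yK(K+1)$, and so on, with $Q_\ell=0$
for $\ell>2I$.  Our main result is that every $(I,J)$ forming a triangle
with $K$ has a pole $z_{IJ}=M_{IJ}-i\Gamma_{IJ}/2$ at
\begin{equation}\label{master}
z_{IJ}\sim M(y)+\sum_{\ell=0}^{2K}\sum_{m\ge0}
\frac{a_{\ell m}}{N_c^{\ell+2m}}\,y^m\,Q_\ell ,
\end{equation}
with complex coefficients $a_{\ell m}$ independent of $I$ and $J$.

The residues have a similar form.  Near the pole let
$F\simeq gg^T/(z_{IJ}-E)$.  Parity selects one of $L=K\pm\frac12$, and
the coupling to baryon $R$ in that wave is
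\begin{align}
g_R(I,J)&\sim U_R\sum_{n\ge0}\frac{f_n(y,u)+v\,h_n(y,u)}{N_c^n},
\label{coupling}\\
U_R&=(-1)^{I+\frac12+L+J}\sqrt{[R][K]}
\begin{Bmatrix}I&\frac12&R\\L&J&K\end{Bmatrix}.\nonumber
\end{align}
The polynomials $f_n$ and $h_n$ have degrees at most $n$ and $n-1$, where
$u$ counts as degree 1 and $y$ as degree 2.  The leading terms of
Eqs.~(\ref{master}) and (\ref{coupling}) are the result of
Ref.~\cite{CL}.

The derivation has four steps.  The first rewrites the operator expansion
in rotor variables, using the known equivalence of the quark and Skyrme
representations~\cite{Man}.  This is a change of basis and involves no
soliton dynamics.  Baryon states are odd functions $\psi(A)$ on SU(2), on
which isospin acts by $\psi(A)\to\psi(h^{-1}A)$ and rotations by
$\psi(A)\to\psi(Ag)$.  Thus $R^i$ and $I_B^a$ are first-order differential
operators.  With
$D^{ai}=\frac12{\rm tr}(\sigma^aA\sigma^iA^{-1})$, the exact matrix
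elements of $G^{ia}$~\cite{KP} can be written
\begin{equation}\label{G}
G^{ia}=-\tfrac14\left[(N_c+2)^2-{\cal C}^2\right]^{1/2}D^{ai},
\end{equation}
where ${\cal C}X\equiv[{\bf R}^2,X]$.

Call an operator {\em regular\/} if it has an expansion
$\sum_nX_n/N_c^n$ in which $X_n$ is a differential operator of order at
most $n$, with coefficients that are matrices acting on the kaon.  Sums
and products of regular operators are regular.  So are inverses and square
roots when $X_0$ is a constant diagonalizable invertible matrix (a scalar,
for square roots).  Since ${\cal C}$ raises the order by at most one,
expanding Eq.~(\ref{G}) shows that $G^{ia}/N_c$ is regular.  By (i), $F$
is then regular at fixed $x$.

The second step passes to the body frame, as in molecular
scattering~\cite{CF}.  Let ${\bf t}$ be the kaon isospin, and set
$\phi(A)=A^{-1}\psi(A)$, with $A^{-1}$ acting on the kaon isospin index.
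This does not change the order of a differential operator.  Total isospin
now acts only through $\phi(A)\to\phi(h^{-1}A)$.  If $\boldsymbol\Lambda$
generates $\phi(A)\to\phi(Ag)$, then
\begin{equation}
\boldsymbol\Lambda^2=y,\quad{\bf R}=\boldsymbol\Lambda+{\bf t},\quad
{\bf J}=\boldsymbol\Lambda+{\bf K},\quad{\bf K}={\bf L}+{\bf t},
\end{equation}
so that $u=2\boldsymbol\Lambda\cdot{\bf K}$ and
$v=2\boldsymbol\Lambda\cdot{\bf t}$.  A differential operator of order $n$
that commutes with left multiplication is a polynomial of degree $n$ in
$\boldsymbol\Lambda$.  Isospin and angular momentum conservation therefore
make each $X_n$ a rotational scalar of degree at most $n$ in
$\boldsymbol\Lambda$.  At fixed parity each $K$ occurs once among the kaon
states.  We denote its projector by $P_K$ and the corresponding state at
fixed $(I,J)$ by $|K\rangle$.  The overlap of $|K\rangle$ with the channel
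$(R,L)$ is the recoupling coefficient $U_R$.

A pole sits at fixed $E$ rather than fixed $x$, so we must also change the
energy variable.  We have $x=\omega+\delta$, with
$\delta=M(y)-M(y+v+\frac34)$ acting on the incoming state.  The $k$th term
of Eq.~(\ref{band}) contributes to $\delta$ a polynomial of degree $2k-1$
in $\boldsymbol\Lambda$, divided by $N_c^{2k-1}$.  Hence $\delta$ is
regular and $O(1/N_c)$, and the Taylor series
$\sum_j\partial_x^jF(\omega)\,\delta^j/j!$ shows that $F$ is regular at
fixed $\omega$.  The subtraction of $M(y)$ is essential, since $y/N_c$ by
itself is not regular.

The third step lists the scalars.  Polynomials of degree at most $n$ in
$\boldsymbol\Lambda$ are spanned by $y^mH_\ell(\boldsymbol\Lambda)$ with
$2m+\ell\le n$, where $H_\ell$ is the traceless symmetric tensor of rank
$\ell$.  Maps from grand spin $K$ to $K'$ contain each rank
$|K-K'|\le\ell\le K+K'$ exactly once.  There is thus one scalar for each
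allowed pair $(\ell,m)$.  For $K'=K$ it is
$y^mH_\ell(\boldsymbol\Lambda)\cdot H_\ell({\bf K})$.  Different ranks are
orthogonal under the trace at fixed $I$, which is the sum over $J$ with
weight $[J]$, so this scalar is proportional to $y^mQ_\ell$.

For the couplings we also need $K'=2L-K=K\pm1$, the other grand spin with
the same $L$ (absent if $L=0$).  The scalar
$y^mP_{K'}\,v\,u^{\ell-1}P_K$ has degree $2m+\ell$.  Its rank-$\ell$ part
is nonzero for $1\le\ell\le K+K'$, because
$P_{K'}t_+K_+^{\ell-1}$ does not annihilate the state with $K_3=-K$.  These
scalars therefore form a basis.  By the projection theorem,
$P_{K'}vP_K=(v-\lambda u)P_K$ for a constant $\lambda$.  It follows that
any scalar of degree at most $n$ that maps grand spin $K$ into the wave
$L$ has the form $(f_n+vh_n)P_K$.

The last step locates the pole.  The $1/N_c$ expansion fails at the pole
itself, so we use contour moments, a device familiar from nonlinear
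eigenvalue problems~\cite{Beyn}.  On the boundary of the disc in (ii) the
expansion is uniform, and
\begin{equation}
{\cal A}_j=-\frac1{2\pi i}\oint d\omega\,\omega^jF,\qquad j=0,1,
\end{equation}
are regular.  The leading term of $P_K{\cal A}_0P_K$ is independent of $I$
and $J$, and it is nonzero because the $\Theta^+$ exists.  Every $(I,J)$
containing $|K\rangle$ thus has a pole in the disc, and by (ii) only one.
Then ${\cal A}_j=[z_{IJ}-M(y)]^jgg^T$ exactly, which gives
\begin{equation}\label{ratio}
z_{IJ}-M(y)=\frac{\langle K|{\cal A}_1|K\rangle}
{\langle K|{\cal A}_0|K\rangle},\quad
g=\frac{{\cal A}_0|K\rangle}{\langle K|{\cal A}_0|K\rangle^{1/2}} .
\end{equation}
Both right-hand sides are regular scalars.  The third step turns the first
into Eq.~(\ref{master}), and the wave-$L$ part of the second into
Eq.~(\ref{coupling}).

No further restriction on Eq.~(\ref{master}) follows from (i), (ii),
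unitarity, and time reversal.  To see this, let $\hat\omega$ be any
truncation of its double sum, with arbitrary coefficients except that
${\rm Re}\,\omega_0>m_K$ and ${\rm Im}\,\omega_0<0$.  Then
\begin{equation}
S=1-P_K+P_K\,\frac{\omega-\hat\omega^*}{\omega-\hat\omega}
\end{equation}
is symmetric, unitary above threshold, and regular, and it has the
prescribed poles.  It also satisfies (i), because the first two steps can
be reversed.  In particular, Eq.~(\ref{G}) can be solved for $D^{ai}$ as a
series in ${\cal C}/N_c$ acting on $G^{ia}/N_c$, and
${\cal C}X/N_c=\{R^i/N_c,[R^i,X]\}$ takes monomials of the type in (i) to
sums of such monomials.  This statement of completeness does not include
constraints from crossing.

The physical content of Eq.~(\ref{master}) is best displayed through the
multipole moments
\begin{equation}
w_\ell(I)=\frac{\sum_J[J]\,Q_\ell\,[z_{IJ}-M(y)]}{\sum_J[J]\,Q_\ell^2},
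\end{equation}
defined for $\ell\le2\min(I,K)$.  They equal
$\sum_ma_{\ell m}y^m/N_c^{\ell+2m}$.  Hence {\em the $m$th divided
difference of $w_\ell$ with respect to $I(I+1)$ is
$O(1/N_c^{\ell+2m})$}.  These differences span all linear combinations of
the $z_{IJ}-M(y)$, and each has its own free leading coefficient.  They
therefore give every linear relation with $N_c$-independent coefficients,
together with its exact order.

Let $\bar z_I$ be the average over $J$ with weight $[J]$, and note that
$M(2)-M(0)=\frac23(M_\Delta-M_N)+O(N_c^{-3})$.  For the pentaquark
isospins $I\le2$ and either parity, one finds the following.

$\bullet$ For every $J_0$,
\begin{align}
\bar z_1-z_\Theta&=\tfrac23(M_\Delta-M_N)+O(N_c^{-2}),\label{cent}\\
\bar z_2-3\bar z_1+2z_\Theta&=O(N_c^{-3}).\label{cent2}
\end{align}
The imaginary part of Eq.~(\ref{cent}) says that the average width of the
$I=1$ partners equals $\Gamma_\Theta$ up to $O(1/N_c^2)$, although the
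individual widths differ at $O(1/N_c)$.

$\bullet$ For $J_0=1/2$ the only other relation is
$3(z_{2,5/2}-z_{2,3/2})=5(z_{1,3/2}-z_{1,1/2})+O(N_c^{-3})$.  The real
parts of these three relations are those of Refs.~\cite{IKOR,JM}.  We now
know that they hold for the poles of broad states, and that they cannot be
improved with $M_N$ and $M_\Delta$ as the only other input.

$\bullet$ For $J_0=3/2$ there are four more relations.  The values of $u$
are $-5,-2,3$ for $I=1$ and $-9,-6,-1,6$ for $I=2$.  The moments $w_2(1)$,
$w_3(2)$, and $w_1(2)-w_1(1)$ give
\begin{align}
&5z_{1,1/2}-8z_{1,3/2}+3z_{1,5/2}=O(N_c^{-2}),\\
&7z_{2,1/2}-14z_{2,3/2}+9z_{2,5/2}-2z_{2,7/2}=O(N_c^{-3}),\\
&3(8z_{2,7/2}-z_{2,5/2}-4z_{2,3/2}-3z_{2,1/2})\nonumber\\
&\quad=5(9z_{1,5/2}-4z_{1,3/2}-5z_{1,1/2})+O(N_c^{-3}).
\end{align}
The difference $w_2(2)-w_2(1)$ gives the most accurate one,
\begin{align}
&7z_{2,1/2}-15z_{2,5/2}+8z_{2,7/2}\nonumber\\
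&\quad=7(5z_{1,1/2}-8z_{1,3/2}+3z_{1,5/2})+O(N_c^{-4}).
\end{align}

Turning to the couplings, let $\rho_R(I,J)$ be $g_R/U_R$ divided by its
value for the $\Theta^+$, which has $y=u=v=0$.  For any $J_0$,
Eq.~(\ref{coupling}) gives $\rho=1+(\alpha u+\beta v)/N_c+O(N_c^{-2})$, so
two numbers fix all the first corrections.  For $J_0^P=1/2^+$ the $I=1$
channels have $u,v\in\{-2,1\}$, and
\begin{align}
\rho_N(1,\tfrac12)+2\rho_\Delta(1,\tfrac32)&=3+O(N_c^{-2}),\label{r1}\\
\rho_N'(1)-\rho_\Delta'(1)&=O(N_c^{-2}),
\end{align}
where $\rho'(I)=\rho(I,I+\frac12)-\rho(I,I-\frac12)$.  Since $u^2=y-u$ for
$K=1/2$, the next order adds only terms in $y$ and $uv$.  The $I=2$ states
couple to $K\Delta$ with $v=-3$ and $u=-3,2$.  Eliminating the four
coefficients from the six ratios leaves
\begin{align}
\bar\rho_\Delta(2)&=2\bar\rho_N(1)+\bar\rho_\Delta(1)-2+O(N_c^{-3}),
\label{r3}\\
9\rho_\Delta'(2)&=20\rho_N'(1)-5\rho_\Delta'(1)+O(N_c^{-3}).
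\end{align}

The leading quark operator of Refs.~\cite{JM,PS} provides a check on this
algebra.  Its matrix elements amount to $\rho^2=1-2v/(N_c+1)$, which has
the required form.  At $N_c=3$ its squared couplings differ from their
$N_c\to\infty$ values by factors of 2, 1/2, and 5/2.  Yet the two sides of
Eq.~(\ref{r1}) are 2.83 and 3, and those of Eq.~(\ref{r3}) are 1.58 and
1.54.

We now come to the threshold problem raised in Ref.~\cite{CL}.  If the
$\Theta^+$ lies within $O(1/N_c)$ of the $KN$ threshold, its distance from
the branch points is comparable to the splittings, and (ii) fails.  The
remedy is to use the reaction matrix $W=F(1+i\Phi F)^{-1}$, whose poles
have previously been suggested as the quantities to compare with large
$N_c$ mass formulas~\cite{Work}.  Two-body unitarity makes $W$ meromorphic,
and real on the real axis~\cite{RS}, in a fixed disc about $\omega=m_K$
small enough to exclude pion production and the left-hand cuts.

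The thresholds for $R=I\pm\frac12$ lie within $O(1/N_c)$ of the center of
this disc.  Along its boundary, followed from the upper side of the cut to
the lower, $k_R$ is analytic in $x$ and $1/M_R$.  Thus $\Phi$ is regular
there, and so is $W$ if the boundary avoids its leading-order poles.  We
now assume (ii) for $W$ instead of $F$, with $\omega_0=m_K$.  The argument
leading to Eq.~(\ref{ratio}) is unchanged, and gives
\begin{equation}
W=B(E)+\frac{\gamma\gamma^T}{E_{IJ}-E}.
\end{equation}
The real numbers $E_{IJ}$ obey Eq.~(\ref{master}), and the $\gamma_R$ obey
Eq.~(\ref{coupling}), to all orders and on either side of each threshold.
The background $B$ is $O(N_c^0)$ in the disc by the maximum principle.
Solving for $F=W(1-i\Phi W)^{-1}$, its poles satisfy
\begin{equation}\label{pole}
z=E_{IJ}-i\gamma^T\Phi\,(1-iB\Phi)^{-1}\gamma ,
\end{equation}
with the right side evaluated at $E=z$.  Two cases are of special
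interest.

$\bullet$ Let $J_0^P=1/2^+$ or $3/2^+$, so that $L=1$.  Let the $\Theta^+$
decay with momentum $k_\Theta$, and let each $E_{IJ}$ be separated from its
thresholds by an amount of exact order $1/N_c$.  Then
$k_R=O(N_c^{-1/2})$, and the last term of Eq.~(\ref{pole}) is
$-i\sum_R\gamma_R^2k_R^3+O(N_c^{-3})$.  This is $O(N_c^{-3/2})$.  By
Rouch\'e's theorem there is exactly one solution in a disc about $E_{IJ}$
whose radius is half the distance to the nearest threshold, with $k_R$
continued from the upper half plane.  Equation~(\ref{coupling}) and the
$I=0$ case of Eq.~(\ref{pole}) give
$\gamma_R^2=U_R^2\Gamma_\Theta/2k_\Theta^3$ up to relative $O(1/N_c)$.
Therefore
\begin{equation}\label{thr}
z_{IJ}+\frac{i\Gamma_\Theta}{2k_\Theta^3}\sum_RU_R^2\,k_R^3(z_{IJ})
=E_{IJ}+O(N_c^{-5/2}).
\end{equation}
It is the left side that obeys the relations above, to this accuracy, and
it contains no new parameter.

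A closed channel has $k_R=i\kappa_R$ and shifts the mass.  Take
$J_0^P=1/2^+$ with both $I=1$ states above the $KN$ threshold.  They have
$U_\Delta^2=8/9$ for $J=1/2$ and $5/9$ for $J=3/2$, so the real part of
Eq.~(\ref{cent}) is replaced by
\begin{align}
\bar M_1-M_\Theta={}&\tfrac23(M_\Delta-M_N)\nonumber\\
&-\frac{\Gamma_\Theta\,(4\kappa_{1/2}^3+5\kappa_{3/2}^3)}
{27\,k_\Theta^3}+O(N_c^{-2}).
\end{align}
Here $\kappa_J$ is the $K\Delta$ binding momentum of the spin-$J$ state,
and is zero if that channel is open.  The new term is $O(N_c^{-3/2})$,
parametrically larger than the error quoted in Ref.~\cite{JM}, and its two
parts cannot cancel.  It is numerically small if the $\Theta^+$ is very
narrow.  For the widths, expand $k_R^3$ about $M_{IJ}$ using
$dk_R^2/dE=2m_K+O(1/N_c)$.  The imaginary part of Eq.~(\ref{thr}) becomes
\begin{equation}
\frac{\Gamma_{IJ}}{\Gamma_\Theta}=
\frac{\sum_{\rm open}U_R^2\,(k_R/k_\Theta)^3}
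{1-\frac{3m_K\Gamma_\Theta}{2k_\Theta^3}\sum_{\rm closed}U_R^2\,\kappa_R}
+O(N_c^{-1}).
\end{equation}
The numerator is the usual phase-space estimate~\cite{JM,PS}.  The
denominator corrects it at relative order $N_c^{-1/2}$.

$\bullet$ Let $J_0^P=1/2^-$, so that $L=0$.  Each member has one $S$-wave
channel, $R=J$, with $U_R^2=1$.  Use its momentum $k$ as the variable.  For
$k=O(1/N_c)$, Eq.~(\ref{pole}) reads
$E_{IJ}-M_J-m_K=i\gamma^2k+O(N_c^{-2})$.  The left side is $O(1/N_c)$, so
Rouch\'e's theorem gives exactly one root $k=i\kappa_{IJ}$ in this range.
Hence
\begin{equation}
z_{IJ}=M_J+m_K+O(N_c^{-2}).
\end{equation}
The $O(1/N_c)$ splittings are now fixed with no free hyperfine parameter.
Moreover, $E_{IJ}-M_J$ is linear in $u$ through $O(1/N_c)$, which implies
$\kappa_{1,1/2}+2\kappa_{1,3/2}=3\kappa_\Theta+O(N_c^{-2})$.  If the
$\Theta^+$ is bound, with $\kappa_\Theta$ of order $1/N_c$, at least one
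$I=1$ partner is bound with respect to its $S$-wave threshold.  The other
may be a virtual state.

Some care is required at $N_c=3$.  An asymptotic expansion does not decide
which members of a multiplet survive there.  In addition, the physical pion
is light enough for decays within the multiplet, which are closed in our
order of limits.  Their widths were estimated in Ref.~\cite{JM} at about
30~MeV for $I=1$ and several hundred MeV for $I=2$.  They count as
$O(1/N_c^2)$ in the chiral limit~\cite{DPV}, so the relations of higher
accuracy are best tested at heavier pion masses, as on the lattice.
Finally, (ii) excludes a state whose coupling $g$ vanishes as
$N_c\to\infty$, as in the construction of Ref.~\cite{PS}.

Equation~(\ref{master}) is not special to exotic baryons.  For any other
meson, replace ${\bf L}$ by its total angular momentum and ${\bf t}$ by its
isospin, and let $P_K$ project on one copy of grand spin $K$ in which the
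leading pole appears.  The same proof then applies to $N$, $\Delta$,
$\Lambda$, and $\Sigma$ resonances.  The exclusion of degeneracy can also
be relaxed.  Suppose several values of $K$ have simple poles in the disc,
and each $(I,J)$ has at most one pole for each multiplet to which it
belongs.  With $P=\sum P_K$, the regular matrix
$(P{\cal A}_1P)(P{\cal A}_0P)^{-1}$ has the $z-M(y)$ as its eigenvalues.
Taking the trace shows that the sum of the poles at each $(I,J)$ is a sum
of series of the form (\ref{master}), one for each multiplet.

In summary, the splitting of a large $N_c$ resonance multiplet is a
multipole expansion in which each rank costs one power of $1/N_c$ and each
factor of $I(I+1)$ costs two.  This rule governs masses and widths alike,
has a counterpart for the couplings, and holds for the poles of the
reaction matrix even when a threshold runs through the multiplet.

\begin{thebibliography}{99}

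\bibitem{Hicks}
K.H.~Hicks, Eur.\ Phys.\ J.\ H {\bf 37}, 1 (2012).

\bibitem{KLF}
M.J.~Amaryan {\it et al.}, arXiv:2401.05887.

\bibitem{CL}
T.D.~Cohen and R.F.~Lebed, Phys.\ Lett.\ B {\bf 578}, 150 (2004).

\bibitem{MM}
M.P.~Mattis and M.~Mukerjee, Phys.\ Rev.\ Lett.\ {\bf 61}, 1344 (1988).

\bibitem{CK}
C.G.~Callan and I.R.~Klebanov, Nucl.\ Phys.\ {\bf B262}, 365 (1985).

\bibitem{DJM}
E.~Jenkins, Phys.\ Lett.\ B {\bf 315}, 441 (1993); R.F.~Dashen,
E.~Jenkins, and A.V.~Manohar, Phys.\ Rev.\ D {\bf 49}, 4713 (1994).

\bibitem{IKOR}
N.~Itzhaki, I.R.~Klebanov, P.~Ouyang, and L.~Rastelli, hep-ph/0309305.

\bibitem{DPV}
D.~Diakonov, V.~Petrov, and A.A.~Vladimirov, arXiv:1308.0947.

\bibitem{JM}
E.~Jenkins and A.V.~Manohar, hep-ph/0402024.

\bibitem{PS}
D.~Pirjol and C.~Schat, hep-ph/0612314.

\bibitem{exc}
C.E.~Carlson, C.D.~Carone, J.L.~Goity, and R.F.~Lebed, Phys.\ Rev.\ D
{\bf 59}, 114008 (1999); D.~Pirjol and C.~Schat, Phys.\ Rev.\ D {\bf 67},
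096009 (2003).

\bibitem{CDLN}
T.D.~Cohen, D.C.~Dakin, A.~Nellore, and R.F.~Lebed, hep-ph/0403125.  For
the effect of $1/N_c$ corrections on branching ratios see H.J.~Kwee and
R.F.~Lebed, hep-ph/0611035.

\bibitem{ops}
R.F.~Dashen, E.~Jenkins, and A.V.~Manohar, Phys.\ Rev.\ D {\bf 51}, 3697
(1995); M.A.~Luty and J.~March-Russell, Nucl.\ Phys.\ {\bf B426}, 71
(1994); C.D.~Carone, H.~Georgi, and S.~Osofsky, Phys.\ Lett.\ B {\bf 322},
227 (1994).  For its use in meson-baryon scattering see Ref.~\cite{CDLN}.

\bibitem{Schwartz}
C.~Schwartz, Phys.\ Rev.\ {\bf 97}, 380 (1955).  Analogous expansions in
angular momentum for nuclear bands are developed in A.~Bohr and
B.R.~Mottelson, {\it Nuclear Structure}, Vol.~II (Benjamin, Reading,
1975).

\bibitem{Man}
A.V.~Manohar, Nucl.\ Phys.\ {\bf B248}, 19 (1984).

\bibitem{KP}
G.~Karl and J.E.~Paton, Phys.\ Rev.\ D {\bf 30}, 238 (1984);
A.~Calle Cord\'on and J.L.~Goity, arXiv:1210.2364, Appendix~D.

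\bibitem{CF}
E.S.~Chang and U.~Fano, Phys.\ Rev.\ A {\bf 6}, 173 (1972).

\bibitem{Beyn}
W.-J.~Beyn, Linear Algebra Appl.\ {\bf 436}, 3839 (2012).

\bibitem{Work}
R.~Workman, nucl-th/9811056.

\bibitem{RS}
M.H.~Ross and G.L.~Shaw, Ann.\ Phys.\ (N.Y.) {\bf 13}, 147 (1961).

\end{thebibliography}
\end{document}
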